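\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of spontaneous symmetry breaking in the mean-field Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deuchert, Nam and Napi\'orkowski proved that the mean-field Bose gas on the three-dimensional torus, at temperatures of the order of the critical one, breaks the $U(1)$ symmetry exactly when it condenses: the Bogoliubov quasi-average of the zero mode is the square root of the condensate fraction. We give an elementary proof of their theorem under the same assumptions. After completing two squares in the Hamiltonian, we obtain all its statements from one estimate, which follows from the Gibbs variational principle and Taylor's formula.
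\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Spontaneous symmetry breaking and quasi-averages}

The Hamiltonian of a Bose gas conserves the number of particles. Its Gibbs state is therefore invariant under the $U(1)$ transformations $a_p\mapsto e^{\mathrm{i}\theta}a_p$, and the zero mode $a_0$ has expectation zero whether or not there is Bose--Einstein condensation (BEC). To detect a breaking of this symmetry, Bogoliubov \cite{Bog} proposed to add a source proportional to $a_0+a_0^*$, to pass to the macroscopic limit, and only then to switch the source off. The resulting normalized expectation of $a_0$ is called its \emph{quasi-average}.

Following work of Ginibre \cite{Gin}, Lieb, Seiringer and Yngvason \cite{LSY} and S\"ut\H{o} \cite{Suto1} established a general relation between quasi-averages and condensation in the thermodynamic limit. These results do not decide when either phenomenon occurs. Explicit answers are available for simplified interactions. Pul\'e and Zagrebnov \cite{PZ} computed the pressure in the presence of a source when the interaction is a multiple of the squared particle number, and S\"ut\H{o} \cite{Suto2} studied quasi-averages for interactions that are diagonal in momentum space.

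This note concerns the mean-field scaling, in which the full pair interaction is kept but its strength is inversely proportional to the number of particles. Without a source, the Gibbs state on the torus is described in detail in \cite{DNN2,DNR}; for trapped systems see \cite{DS21}. The equivalence of BEC and symmetry breaking in this model is a theorem of Deuchert, Nam and Napi\'orkowski \cite{DNN}. Our purpose is to give a simpler proof of it. The two proofs are compared in Section~\ref{sec:strategy}.

\subsubsection*{Notation}
The letter $C$ stands for positive constants that depend only on the interaction potential and on the constants implicit in our assumptions. The relation $a\lesssim b$ means $a\le Cb$, the relation $a\sim b$ means $a\lesssim b\lesssim a$, and $a\simeq b$ means $a/b\to1$. We put $[x]_+=\max\{x,0\}$. All estimates are meant for large values of the parameter $\eta$ introduced next.

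\subsection{Bosonic Fock space and Hamiltonian}

Let $\Lambda=[0,1]^3$ be the unit torus, $\Lambda^*=2\pi\mathbb{Z}^3$, and let $\mathscr{F}$ be the bosonic Fock space over $L^2(\Lambda)$. Momentum sums run over $\Lambda^*$. The operator $a_p$ annihilates a particle in the plane wave $e^{\mathrm{i}p\cdot x}$, and $\cN=\sum_p a_p^*a_p$. For $\eta>0$ the Hamiltonian is
\begin{equation}
\cH_\eta=\sum_p p^2a_p^*a_p+\cV_\eta,\qquad
\cV_\eta=\frac1{2\eta}\sum_{k,p,q}\hat v(k)\,a^*_{p+k}a^*_{q-k}a_pa_q .
\end{equation}
On the $n$-particle sector, $\cV_\eta$ is multiplication by $\eta^{-1}\sum_{i<j}v(x_i-x_j)$, where $v(x)=\sum_k\hat v(k)e^{\mathrm{i}k\cdot x}$. We assume that $v$ is real and that
\begin{equation}\label{eq:assv}
0\le\hat v\in\ell^1(\Lambda^*),\qquad g:=\hat v(0)>0 .
\end{equation}
As usual, expanding the square gives
\[
2\sum_{i<j}v(x_i-x_j)+nv(0)=\sum_k\hat v(k)\Big|\sum_{j=1}^n e^{\mathrm{i}k\cdot x_j}\Big|^2\ge gn^2 ,
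\]
which is Onsager's inequality
\begin{equation}\label{eq:onsager}
\cV_\eta\ge\frac{g\cN^2-v(0)\cN}{2\eta}.
\end{equation}

\subsection{The grand canonical ensemble}

The inverse temperature $\beta$ and the chemical potential $\mu$ may depend on $\eta$. We study the regime
\begin{equation}\label{eq:regime}
\eta\to\infty,\qquad \beta\sim\eta^{-2/3},\qquad -\eta^{2/3}\lesssim\mu\lesssim1 .
\end{equation}
By the Gibbs state of an operator $\mathcal{A}$ we mean $e^{-\beta\mathcal{A}}/\tr e^{-\beta\mathcal{A}}$. Let $G_{\beta,\mu}$ be the Gibbs state of $\cH_\eta-\mu\cN$ and let $N=N(\beta,\mu)=\tr[\cN G_{\beta,\mu}]$. Its one-particle density matrix $\gamma_{\beta,\mu}$ has the matrix elements $\tr[a_q^*a_pG_{\beta,\mu}]$, and BEC means that the largest eigenvalue of $\gamma_{\beta,\mu}$ is of order $N$ \cite{PO}. For $\lambda\in\mathbb{R}$, let $G^\lambda_{\beta,\mu}$ be the Gibbs state of
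\begin{equation}
\cH_\eta-\mu\cN+\lambda N^{1/2}(a_0+a_0^*).
\end{equation}
Let $\mathcal{S}$ be the set of states in which $\sum_pp^2a_p^*a_p+\cN^2$ has finite expectation. By \eqref{eq:onsager}, the terms $\mu\cN$ and $a_0+a_0^*$ are infinitesimally small perturbations of $\cH_\eta$, and the above Gibbs states exist and belong to $\mathcal{S}$.

The only result that we quote is the Gibbs variational principle (see, e.g., \cite{Wehrl}). If $\mathcal{A}$ is self-adjoint and $e^{-\beta\mathcal{A}}$ is trace class, then every state $\Gamma$ with finite expectation of $\mathcal{A}$ satisfies
\begin{equation}\label{eq:gibbs}
\tr[\mathcal{A}\Gamma]-\beta^{-1}S(\Gamma)\ge-\beta^{-1}\ln\tr e^{-\beta\mathcal{A}},\qquad S(\Gamma)=-\tr[\Gamma\ln\Gamma],
\end{equation}
with equality for the Gibbs state of $\mathcal{A}$. The right-hand side is the grand potential of $\mathcal{A}$.

\subsection{The ideal Bose gas on the torus}

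A single mode of energy $E>0$ has the grand potential $f(E)=\beta^{-1}\ln(1-e^{-\beta E})$. We have
\begin{equation}\label{eq:f}
f'(E)=\frac1{e^{\beta E}-1}\le\frac1{\beta E},\qquad
-f''(E)=\frac{\beta}{4\sinh^2(\beta E/2)}\le\frac1{\beta E^2}.
\end{equation}
With $\mu_\pm=[\pm\mu]_+$, we describe the thermal cloud by the explicit quantities
\begin{equation}\label{eq:cloud}
\eps_p=p^2+\mu_-,\qquad \nu_p=f'(\eps_p)\quad(p\ne0),\qquad R=\sum_{p\ne0}\nu_p .
\end{equation}
The inverse critical temperature of \cite{DNN} is
\begin{equation}\label{eq:betac}
\beta_{\mathrm c}(\mu,\eta)=\frac1{4\pi}\Big(\frac{\mu\eta}{g\,\zeta(3/2)}\Big)^{-2/3}\ \text{ if }\mu>0,\qquad
\beta_{\mathrm c}(\mu,\eta)=+\infty\ \text{ if }\mu\le0 .
\end{equation}
The familiar Riemann sum computation, recalled in Appendix~\ref{app}, shows that
\begin{equation}\label{eq:R}
R\sim\eta,\qquad\text{and}\qquad
\frac{\mu_+\eta}{gR}\to\kappa^{3/2}\quad\text{if}\quad\frac{\beta}{\beta_{\mathrm c}(\mu,\eta)}\to\kappa\in[0,\infty).
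\end{equation}

\subsection{Main results}

Consider first a source $-h(a_0+a_0^*)$ with $0\le h\lesssim\eta^{1/2}$. We define the corresponding condensate amplitude by a cubic equation. Put
\[
m(z)=\frac g\eta(z^2+R)-\mu,\qquad z_0=\Big[\frac{\mu\eta}g-R\Big]_+^{1/2}.
\]
Then $m(z_0)\ge0$ and $z_0m(z_0)=0$, so $zm(z)$ increases strictly from $0$ to $\infty$ on $[z_0,\infty)$. Hence there is a unique $z_h\ge z_0$ with
\begin{equation}\label{eq:cubic}
z_h\,m(z_h)=h .
\end{equation}
Since $h\ge z_h(m(z_h)-m(z_0))\ge g\eta^{-1}(z_h-z_0)^3$, it satisfies
\begin{equation}\label{eq:zh}
0\le z_h-z_0\le(\eta h/g)^{1/3},\qquad\text{and therefore}\qquad M_h:=z_h^2+R\sim\eta .
\end{equation}
The following estimate carries the whole argument.

\begin{proposition}[Structure of the Gibbs state]\label{prop:key}
Assume \eqref{eq:assv}, \eqref{eq:regime} and $0\le h\lesssim\eta^{1/2}$. Let $\langle\,\cdot\,\rangle_h$ be the expectation in the Gibbs state of $\cH_\eta-\mu\cN-h(a_0+a_0^*)$. Then
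\begin{equation}\label{eq:key}
\frac1\eta\big\langle(\cN-M_h)^2\big\rangle_h
+\sum_{p\ne0}\big|\langle a_p^*a_p\rangle_h-\nu_p\big|
+m(z_h)\big\langle(a_0-z_h)^*(a_0-z_h)\big\rangle_h
\lesssim\eta^{2/3}\ln\eta .
\end{equation}
\end{proposition}

From it we deduce the main theorem of \cite{DNN}.

\begin{theorem}[{\cite[Theorem~1]{DNN}}]\label{thm:main}
Assume \eqref{eq:assv}, \eqref{eq:regime} and $\beta/\beta_{\mathrm c}(\mu,\eta)\to\kappa\in[0,\infty)$. Put $\varrho=[1-\kappa^{-3/2}]_+$, with $\varrho=0$ for $\kappa=0$.
\begin{enumerate}[label=(\alph*)]
\item The condensate fraction is $\varrho$:
\[
\lim_{\eta\to\infty}\sup_{\|\psi\|=1}\frac{\langle\psi,\gamma_{\beta,\mu}\psi\rangle}{N(\beta,\mu)}
=\lim_{\eta\to\infty}\frac{\tr[a_0^*a_0G_{\beta,\mu}]}{N(\beta,\mu)}=\varrho .
\]
\item The quasi-average has modulus $\sqrt\varrho$:
\[
\lim_{\lambda\to0}\lim_{\eta\to\infty}\frac{|\tr[a_0G^\lambda_{\beta,\mu}]|}{N(\beta,\mu)^{1/2}}=\sqrt\varrho .
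\]
\item The condensate fraction is continuous at $\lambda=0$:
\[
\lim_{\lambda\to0}\lim_{\eta\to\infty}\frac{\tr[a_0^*a_0G^\lambda_{\beta,\mu}]}{N(\beta,\mu)}=\varrho .
\]
\end{enumerate}
In (b) and (c) the inner limit may be taken to be either $\limsup$ or $\liminf$. The two coincide if $\mu$ and $\beta\eta^{2/3}$ converge.
\end{theorem}

\begin{remark}
The statement in \cite{DNN} is written with plain limits, and its proof gives (b) and (c) for $\limsup$ and $\liminf$, as above. This reading is necessary, because the hypotheses alone do not force the inner limits to exist (see Remark~\ref{rem:inner}). Their existence for convergent parameters is a by-product of our proof.
\end{remark}

\subsection{Organization of the article and strategy of proof}\label{sec:strategy}

The proof in \cite{DNN} estimates the grand potential with the source and a second perturbation $\delta a_0^*a_0$. The lower bound uses a $c$-number substitution, two entropy estimates from \cite{DS20} (an inequality for the coherent state decomposition and a coercivity bound for the bosonic relative entropy), and a minimization in two variables with three cases. Expectations are then recovered by Griffiths' argument, and the answer is expressed through an implicitly defined chemical potential.

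Two observations allow us to omit all of these steps. First, with the choice \eqref{eq:cubic}, the source is absorbed exactly in the nonnegative operator $m(z_h)(a_0-z_h)^*(a_0-z_h)$. Second, by \eqref{eq:f} and $\sum_{p\ne0}|p|^{-4}<\infty$, bounded shifts of the excited energy levels that keep them away from zero change the ideal grand potential linearly, up to an error $O(\beta^{-1})\ll\eta$. Thus the thermal cloud need not be determined self-consistently. Moreover, by shifting each level in a suitable direction, we can make the sum in \eqref{eq:key} appear directly in the lower bound.

Completing the squares in the presence of a source is the approximating Hamiltonian method, as used by Pul\'e and Zagrebnov \cite{PZ}. A cubic equation of the type \eqref{eq:cubic} appears in \cite{Suto2}. The form of our trial state and the use of \eqref{eq:onsager} are taken from \cite{DNN}, where a single level is also shifted in order to bound the occupation of one excited mode.

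Section~\ref{sec:bounds} contains the proof of Proposition~\ref{prop:key}, and Section~\ref{sec:main} that of Theorem~\ref{thm:main}. Appendix~\ref{app} verifies \eqref{eq:R}.

\section{Bounds for the perturbed grand potential}\label{sec:bounds}

In this section we make the assumptions of Proposition~\ref{prop:key} and abbreviate
\[
z=z_h,\qquad m=m(z_h),\qquad M=M_h,\qquad b=a_0-z,\qquad t=m-\mu_-=gM/\eta-\mu_+ .
\]
Note that $0\le t\lesssim1$, because $t=m$ for $\mu\ge0$, $t=gM/\eta$ for $\mu<0$, and $M\sim\eta$. Using $\mu=gM/\eta-m$ and $h=mz$, we see that $\cH_\eta-\mu\cN-h(a_0+a_0^*)$ differs only by the constant $mz^2+gM^2/(2\eta)$ from
\begin{equation}\label{eq:K}
\cK=\sum_{p\ne0}(\eps_p+t)a_p^*a_p+m\,b^*b+\cW,\qquad
\cW=\cV_\eta-\frac{gM}\eta\cN+\frac{gM^2}{2\eta}.
\end{equation}
We compare the functional $\cG(\Gamma)=\tr[\cK\Gamma]-\beta^{-1}S(\Gamma)$ with the number
\[
F=\sum_{p\ne0}\big(f(\eps_p)+t\nu_p\big).
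\]

\subsection{Upper bound for the perturbed grand potential}

\begin{lemma}[Upper bound]\label{lem:upper}
There is a state $\Gamma^{\mathrm{trial}}\in\mathcal{S}$ with $\cG(\Gamma^{\mathrm{trial}})\le F+C\eta^{2/3}$.
\end{lemma}

\begin{proof}
Let $\Gamma^{\mathrm{trial}}$ be the tensor product of the coherent state of the zero mode that is annihilated by $b$ and the Gibbs state of $\sum_{p\ne0}\eps_pa_p^*a_p$ on the other modes. Write $\langle\,\cdot\,\rangle$ for its expectation and put $\nu_0=z^2$. Then $\langle a_p^*a_p\rangle=\nu_p$ for all $p$, $\langle\cN\rangle=M$ and $\langle b^*b\rangle=0$. The coherent state has no entropy, so
\[
\cG(\Gamma^{\mathrm{trial}})=F+\langle\cV_\eta\rangle-\frac{gM^2}{2\eta}.
\]
The state is invariant under a phase rotation of each excited mode. Hence $\langle a^*_{p+k}a^*_{q-k}a_pa_q\rangle$ vanishes unless $k=0$ or $k=q-p$. For these $k$ it equals $\nu_p\nu_q$ if $p\ne q$, $2\nu_p^2$ if $p=q\ne0$, and $\nu_0^2$ if $p=q=0$. Consequently,
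\[
2\eta\langle\cV_\eta\rangle-gM^2=\sum_{(p,q)\ne(0,0)}\hat v(q-p)\,\nu_p\nu_q
\le\frac1\beta\sum_{p,q}\hat v(q-p)(\nu_p+\nu_q)=\frac{2v(0)M}\beta .
\]
Here we used that $\nu_p\le\beta^{-1}$ for $p\ne0$, by \eqref{eq:f}. The claim follows from $M\sim\eta$.
\end{proof}

\subsection{Lower bound and proof of Proposition~\ref{prop:key}}

\begin{lemma}[Lower bound]\label{lem:lower}
For every $\Gamma\in\mathcal{S}$, with $n_p=\tr[a_p^*a_p\Gamma]$,
\[
\cG(\Gamma)\ge F+\frac g{4\eta}\tr\big[(\cN-M)^2\Gamma\big]+\sum_{p\ne0}|n_p-\nu_p|+m\tr[b^*b\,\Gamma]-C\eta^{2/3}\ln\eta .
\]
\end{lemma}

\begin{proof}
Put $\sigma_p=\sgn(n_p-\nu_p)$ and split \eqref{eq:K} as
\begin{equation}\label{eq:split}
\cK=\mathcal{D}+\sum_{p\ne0}\sigma_pa_p^*a_p+m\,b^*b+\Big(\cW-\frac{b^*b}\eta\Big),\qquad
\mathcal{D}=\frac{b^*b}\eta+\sum_{p\ne0}(\eps_p+t-\sigma_p)a_p^*a_p .
\end{equation}
Since $b^*b$ is unitarily equivalent to $a_0^*a_0$, the operator $\mathcal{D}$ describes an ideal gas. For $p\ne0$, both $\eps_p$ and $\eps_p+t-\sigma_p$ are at least $p^2-1\ge p^2/2$. Thus \eqref{eq:gibbs}, Taylor's formula and \eqref{eq:f} give
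\begin{align}
\tr[\mathcal{D}\Gamma]-\beta^{-1}S(\Gamma)
&\ge f(\eta^{-1})+\sum_{p\ne0}f(\eps_p+t-\sigma_p)\nonumber\\
&\ge f(\eta^{-1})+\sum_{p\ne0}\Big(f(\eps_p)+(t-\sigma_p)\nu_p-\frac{2(t+1)^2}{\beta|p|^4}\Big)\nonumber\\
&\ge F-\sum_{p\ne0}\sigma_p\nu_p-C\eta^{2/3}\ln\eta .\label{eq:D}
\end{align}
In the last step we used $t\lesssim1$ and $f(\eta^{-1})=\beta^{-1}\ln(1-e^{-\beta/\eta})\ge-C\eta^{2/3}\ln\eta$. Next, \eqref{eq:onsager}, $b^*b\le2(\cN+M)$ and $M\sim\eta$ imply
\begin{equation}\label{eq:W}
\cW-\frac{b^*b}\eta\ge\frac g{2\eta}(\cN-M)^2-\frac{C(\cN+M)}\eta\ge\frac g{4\eta}(\cN-M)^2-C .
\end{equation}
We insert \eqref{eq:D} and \eqref{eq:W} into \eqref{eq:split} and use $\sigma_p(n_p-\nu_p)=|n_p-\nu_p|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The Gibbs state in question is that of $\cK$, so it minimizes $\cG$ by \eqref{eq:gibbs}. Apply Lemma~\ref{lem:lower} to it and compare with Lemma~\ref{lem:upper}.
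\end{proof}

\section{Proof of the main result}\label{sec:main}

The three terms in \eqref{eq:key} are nonnegative. The first one controls $\langle\cN\rangle_h-M_h$ by the Cauchy--Schwarz inequality, and the second one controls $\sum_{p\ne0}\langle a_p^*a_p\rangle_h-R$. Taking the difference, we find
\begin{equation}\label{eq:numbers}
\big|\langle\cN\rangle_h-M_h\big|+\big|\langle a_0^*a_0\rangle_h-z_h^2\big|\lesssim\eta^{5/6}\sqrt{\ln\eta}.
\end{equation}
For $h>0$, the third term, the Cauchy--Schwarz inequality and \eqref{eq:cubic} give
\begin{equation}\label{eq:amplitude}
\big|\langle a_0\rangle_h-z_h\big|^2\lesssim\frac{z_h}h\,\eta^{2/3}\ln\eta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a)]
Take $h=0$. By \eqref{eq:numbers} and \eqref{eq:R},
\begin{equation}\label{eq:N}
N\simeq M_0=\max\Big\{R,\frac{\mu_+\eta}g\Big\}\sim\eta,\qquad
\lim_{\eta\to\infty}\frac{z_0^2}N=\lim_{\eta\to\infty}\Big(1-\frac R{M_0}\Big)=1-\frac1{\max\{1,\kappa^{3/2}\}}=\varrho .
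\end{equation}
Using \eqref{eq:numbers} again, we get $\langle a_0^*a_0\rangle_0/N\to\varrho$. By translation invariance, $\gamma_{\beta,\mu}$ is diagonal in the plane waves, with eigenvalues $\langle a_p^*a_p\rangle_0$. Those with $p\ne0$ are at most $\beta^{-1}+C\eta^{2/3}\ln\eta=o(N)$, by \eqref{eq:key} and $\nu_p\le\beta^{-1}$. Hence the largest eigenvalue divided by $N$ also tends to $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (b) and (c)]
Conjugation by $e^{\mathrm{i}\pi\cN}$ changes the signs of $\lambda$ and $a_0$, so we may assume $-1\le\lambda<0$. Then $\tr[\,\cdot\,G^\lambda_{\beta,\mu}]=\langle\,\cdot\,\rangle_h$ with $h=|\lambda|N^{1/2}\lesssim\eta^{1/2}$. Put $x=z_h/N^{1/2}\lesssim1$. The bounds \eqref{eq:amplitude} and \eqref{eq:numbers} become
\begin{equation}\label{eq:final}
\Big|\frac{\tr[a_0G^\lambda_{\beta,\mu}]}{N^{1/2}}-x\Big|^2\lesssim\frac{\ln\eta}{|\lambda|\,\eta^{1/3}},\qquad
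\Big|\frac{\tr[a_0^*a_0G^\lambda_{\beta,\mu}]}N-x^2\Big|\lesssim\frac{\sqrt{\ln\eta}}{\eta^{1/6}} .
\end{equation}
For fixed $\lambda$, both right-hand sides vanish as $\eta\to\infty$. Moreover, \eqref{eq:zh} and \eqref{eq:N} show that
\[
\limsup_{\eta\to\infty}|x-\sqrt\varrho\,|\lesssim|\lambda|^{1/3}.
\]
Letting $\lambda\to0$ proves (b) and (c), for both $\limsup$ and $\liminf$.

For the last sentence of the theorem, note that by \eqref{eq:cubic} the number $x$ is the unique positive root of
\begin{equation}\label{eq:x}
Ax^3+Bx=|\lambda|,\qquad A=gN/\eta,\qquad B=gR/\eta-\mu .
\end{equation}
This root depends continuously on $(A,B)\in(0,\infty)\times\mathbb{R}$. If $\mu$ and $\beta\eta^{2/3}$ converge, then so do $R/\eta$ and $N/\eta$, by \eqref{eq:einstein} and \eqref{eq:N}. Hence $x$ converges, and the inner limits exist by \eqref{eq:final}.
\end{proof}

\begin{remark}\label{rem:inner}
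Let $\mu$ alternate between $1$ and $2$ as $\eta\to\infty$, and let $\beta=\kappa\beta_{\mathrm c}(\mu,\eta)$ with $\kappa>1$. The hypotheses of Theorem~\ref{thm:main} hold, and $A=\mu+o(1)$, $B=-\mu\varrho+o(1)$. By \eqref{eq:x}, $x$ has two distinct limit points, namely the positive roots of $x^3-\varrho x=|\lambda|$ and $x^3-\varrho x=|\lambda|/2$. So the inner limits do not exist in this example.
\end{remark}

\appendix
\section{The number of thermally excited particles}\label{app}

We prove \eqref{eq:R}. The number $(2\pi)^3\beta^{3/2}R$ is the integral over $k\in\mathbb{R}^3$ of the step function that equals $\nu_p$ on the cube $\sqrt\beta\,(p+[-\pi,\pi)^3)$ for $p\ne0$, and vanishes on the cube with $p=0$. On a cube with $p\ne0$ we have $|k|\le2\sqrt\beta|p|$, so the step function is bounded by the integrable function $(e^{k^2/4}-1)^{-1}$. If $\beta\to0$ and $\beta\mu_-\to c\in[0,\infty)$, dominated convergence gives
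\begin{equation}\label{eq:einstein}
\beta^{3/2}R\to\frac1{(2\pi)^3}\int_{\mathbb{R}^3}\frac{\mathrm{d}k}{e^{k^2+c}-1}=\frac1{(4\pi)^{3/2}}\sum_{j=1}^\infty\frac{e^{-jc}}{j^{3/2}} .
\end{equation}
Since $R$ is decreasing in $\mu_-$ and $0\le\beta\mu_-\lesssim1$, this implies $R\sim\beta^{-3/2}\sim\eta$. The ratio $\mu_+/R$ does not change if $R$ is computed with $\mu_-=0$, because $\mu_+\mu_-=0$. Hence \eqref{eq:einstein} with $c=0$ and \eqref{eq:betac} yield
\[
\frac{\mu_+\eta}{gR}=(1+o(1))\,\frac{(4\pi\beta)^{3/2}\mu_+\eta}{g\,\zeta(3/2)}=(1+o(1))\Big(\frac\beta{\beta_{\mathrm c}(\mu,\eta)}\Big)^{3/2},
\]
which is the second statement in \eqref{eq:R}. \qed

\end{document}
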